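\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Lyapunov growth and transport in the parameter-drift standard nontwist map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the long-time dynamics of the parameter-drift standard nontwist map and of its symplectic extension. For every nonzero rate of linear drift, we prove that the largest finite-time Lyapunov exponent of almost every orbit grows as $\frac52\ln n$, that the two additional exponents of the extended map tend to zero, and that both momenta have Brownian scaling limits. The difference between the largest exponent and $\frac52\ln n$ converges in distribution to an explicit nondegenerate random variable. The spread of exponents within an ensemble therefore persists at arbitrarily long times.
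\end{abstract}

\section{Preliminaries and motivation}

Systems whose parameters change during the motion serve as simple models of a changing climate and of evolving magnetic fields in fusion devices \cite{janosi2024,grime2026}. In the Hamiltonian case they are usually studied by following an ensemble of orbits started on a torus of the frozen system. Chaos is then measured by the growth of the Ensemble-Average Pairwise Distance (EAPD) of J\'anosi and T\'el \cite{janosi2019,janosi2021}.

Grime and Morrison \cite{grime2025} embedded the drifting Standard Nontwist Map (SNM) in an autonomous four-dimensional symplectic map. They observed numerically that the Finite-Time Lyapunov Exponents (FTLE) of orbits in one ensemble differ substantially. The embedding does not by itself determine the exponents. Its time coordinate increases at every step, so there is no invariant probability measure to which an ergodic theorem could be applied. This leaves open how the exponents behave at long times, whether a regular population survives, and whether the spread between orbits is only a transient.

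The closest rigorous results concern the standard twist map on the torus. For compositions with increasing coefficients $L_n$, Blumenthal \cite{blumenthal2021} proved that the Lyapunov exponent is infinite almost everywhere if $\sum 1/L_n<\infty$. He also proved a central limit theorem for Lipschitz observables when $L_n$ grows like a power of $n$ greater than $56$. Both hypotheses exclude linear drift. Blumenthal, De Simoi and Zhang \cite{bdz} obtained a central limit theorem over $o(L^{1/4})$ iterations as a frozen coefficient $L$ tends to infinity. Positive metric entropy at large frozen $L$ was recently established in the preprints \cite{openai,slijepcevic}. These rely on a fixed map with a finite invariant measure, which is absent here.

In this work, we answer the three questions above for the SNM, for linear and faster polynomial drift, with no largeness assumption on the parameters and no added noise. We find the exact growth law of the FTLE, the limiting distribution of its fluctuations, and the full Lyapunov spectrum in extended phase space. To our knowledge, none of these was previously known for this map.

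The SNM \cite{diego1993} with a drifting parameter is the sequence of area-preserving maps $T_n$ of $\mathbb S^1\times\mathbb R$ given by
\begin{subequations}\label{eq:map}
\begin{align}
y_{n+1}&=y_n-b_n\sin(2\pi x_n),\\
x_{n+1}&=x_n+a(1-y_{n+1}^2) \mod 1 .
\end{align}
\end{subequations}
Our only assumptions are
\begin{equation}\label{eq:hyp}
a\neq0,\qquad b_n/n^{\gamma}\to\beta\neq0\quad\text{for some }\gamma\ge1 .
\end{equation}
Linear drift, $b_n=b_0+\beta n$, has $\gamma=1$. In that case the extended map of \cite{grime2025} is obtained by writing $b_0+\beta q_n$ for $b_n$ and adding the canonical pair
\begin{equation}\label{eq:ext}
q_{n+1}=q_n+1,\qquad p_{n+1}=p_n+\frac{\beta}{2\pi}\cos(2\pi x_n),
\end{equation}
which we start at $q_0=p_0=0$. Let $M_{j,n}$ be the Jacobian matrix of \eqref{eq:map} from time $j$ to time $n$. The largest FTLE and the EAPD are
\begin{equation}
\lambda_n=\frac1n\ln\|M_{0,n}\|,\qquad \rho(n)=\langle\ln r_n\rangle ,
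\end{equation}
where $r_n$ is the distance between the two orbits of a pair and $\langle\cdot\rangle$ is the ensemble average.

Chirikov's random phase approximation \cite{chirikov} suggests what to expect. If the angles $x_n$ were independent, then $|y_n|$ would be of order $n^{\gamma+1/2}$, and one step would stretch tangent vectors by about $|4\pi ab_ny_{n+1}\cos2\pi x_n|$, which is of order $n^{2\gamma+1/2}$. The difficulty is that this factor vanishes where $\cos 2\pi x=0$ and on the shearless line $y=0$. A passage near these lines can undo all earlier stretching, and for linear drift the areas of the dangerous regions are not summable in $n$.

\section{Results}

Let $B$ be a standard Brownian motion, and define
\begin{equation}\label{eq:scales}
\sigma_n=\frac{|\beta|\,n^{\gamma+1/2}}{\sqrt{4\gamma+2}},\qquad
\bar\lambda_n=\ln\bigl(2\pi|a\beta|\,n^{\gamma}\sigma_n\bigr)-\gamma,\qquad
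\Lambda=\int_0^1\ln\bigl|B(t^{2\gamma+1})\bigr|\,dt .
\end{equation}
Sequences are extended to noninteger times by linear interpolation, and $\Rightarrow$ denotes convergence in distribution.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] For almost every initial condition,
\[
\frac{\lambda_n}{\ln n}\to2\gamma+\frac12,\qquad |y_n|\to\infty,\qquad
\limsup_{n\to\infty}\frac{\pm y_n}{\sigma_n\sqrt{2\ln\ln n}}=1\quad\text{for both signs}.
\]
\item[(ii)] For every ensemble of initial conditions with a probability density,
\[
\Bigl((y_{nt}/\sigma_n)_{0\le t\le1},\ \lambda_n-\bar\lambda_n\Bigr)\ \Rightarrow\
\Bigl((B(t^{2\gamma+1}))_{0\le t\le1},\ \Lambda\Bigr)\qquad\text{in }C[0,1]\times\mathbb R .
\]
\item[(iii)] The random variable $\Lambda$ is unbounded above and below. For almost every initial condition, $\limsup(\lambda_n-\bar\lambda_n)=+\infty$ and $\liminf(\lambda_n-\bar\lambda_n)=-\infty$.
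\item[(iv)] Take any regular $C^2$ curve whose curvature is nonzero almost everywhere, such as an analytic torus of the frozen map other than a horizontal circle. On almost every translate of this curve, (i)--(iii) hold with arclength in place of area.
\end{enumerate}
\end{theorem}

For linear drift, part (ii) gives
\begin{equation}\label{eq:linear}
\lambda_n-\frac52\ln n\ \Rightarrow\ \ln\frac{2\pi|a|\beta^2}{\sqrt6}-1+\int_0^1\ln|B(t^3)|\,dt .
\end{equation}
The consequences for the extended map and for the EAPD are as follows.

\begin{theorem}\label{thm:ext}
Let $b_n=b_0+\beta n$ and $a\beta\ne0$.
\begin{enumerate}
\item[(i)] For almost every $(x_0,y_0)$, the four FTLE of the extended map, defined by the singular values of its Jacobian, equal $(\lambda_n,0,0,-\lambda_n)+O(n^{-1}\ln n)$.
\item[(ii)] Jointly with Theorem~\ref{thm:main}(ii), the path $2\sqrt2\,\pi\,p_{nt}/(\beta\sqrt n)$ converges to a standard Brownian motion independent of $B$.
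\item[(iii)] For every ensemble of pairs with a bounded, compactly supported joint density, $\rho(n)/\ln n\to3/2$ and $\langle\lambda_n\rangle/\ln n\to5/2$. In particular $\rho(n)/n\to0$, while $\langle\lambda_n\rangle\to\infty$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first show that almost no orbit loses its accumulated stretching. We then show that any set of positive measure eventually fills almost all of some long, nearly horizontal curve. Finally, we couple the orbits on such a curve to a random walk for all later times. The use of area preservation with the Borel--Cantelli lemma follows \cite{blumenthal2021}, and isolated passages through critical regions were analyzed for noisy maps in \cite{bxy}. Our curves are a simple form of Dolgopyat's standard pairs \cite{dolgopyat2004,bdz}. The comparison of a momentum with a random walk is familiar from Fermi acceleration \cite{dolgopyat2008,desimoi}.

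The shift $x\mapsto x+\frac12$ reverses the sign of $b_n$, so we assume $\beta>0$. The letters $c,C$ denote positive constants that may change from line to line, and $f\lesssim g$ means $f\le Cg$. On a bounded set of initial conditions $|y_n|\le n^{\gamma+2}$ for large $n$. The first two derivatives of $T_n^{\pm1}$ near such orbits are thus at most $n^C$.

\paragraph{Persistence of stretching.}
Split each iteration into two half-steps by setting $w_{2n-1}=y_n$ and $w_{2n}=x_n$. Every pair $(w_k,w_{k+1})$ is an area-preserving system of coordinates. A tangent vector $u_k=\delta w_k$ evolves by
\begin{equation}\label{eq:tangent}
u_{k+1}=u_{k-1}+e_ku_k,\qquad e_{2n}=-2\pi b_n\cos2\pi x_n,\qquad e_{2n-1}=-2ay_n .
\end{equation}
With $g_k=e_ke_{k+1}$ and $\chi_k=u_{k+1}/(e_ku_k)$, this becomes
\begin{equation}\label{eq:chi}
\chi_{k+1}=1+\frac1{g_k\chi_k}.
\end{equation}
Put $\eta_k=k^{-1/100}$, $A_k=\eta_k^{-10}$ and $D_k=1+1/g_k+1/g_{k+1}$. We call the index $k$ \emph{regular} if $|g_k|\ge A_k$, and \emph{singular} otherwise. The thresholds change by a factor $1+O(1/k)$ between neighboring indices, and we often omit their subscripts.

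\begin{lemma}\label{lem:area}
For almost every initial condition, the following hold for all large $k$ and $j$.
\begin{enumerate}
\item[(a)] Each of $|g_k|$, $|1+1/g_k|$ and $|D_k|$ is at least $\eta_k$.
\item[(b)] The indices $k$ and $k+2$ are not both singular.
\item[(c)] Every index in $[2^j,2^j+j]$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We may restrict to a bounded set of initial conditions, so that all momenta involved are at most $R=k^{\gamma+2}$ in modulus. By the Borel--Cantelli lemma it suffices to show that the exceptional sets have summable areas. Let $b$ stand for any of the comparable numbers $b_n$ with $|2n-k|\le4$, so $b\gtrsim k$. Calling the angle and momentum in the pair $(w_k,w_{k+1})$ simply $x$ and $y$, we have $g_k=4\pi aby\cos2\pi x$. Integration in $y$ gives, for real $g_*$ and $s\ge1/k$,
\begin{equation}\label{eq:strip}
\operatorname{area}\{|g_k-g_*|\le s\}\lesssim\int_0^1\min\Bigl(R,\frac{s}{b|\cos2\pi x|}\Bigr)dx\lesssim\frac{s\ln k}{b}.
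\end{equation}
This proves (c). It also proves the first two bounds in (a), because $|1+1/g|\le s\le\frac12$ implies $|g+1|\le2s$.

Suppose next that $|D_k|<\eta$. One of $g_k,g_{k+1}$, call it $g$, satisfies $|g|\le4$. Call the other $\tilde g$. If $|\tilde g|\ge\eta^{-1/2}$, then $|1+1/g|\le2\eta^{1/2}$ and \eqref{eq:strip} gives a summable area. Otherwise
\[
F=g\tilde gD_k=\tilde g(g+1)+g\qquad\text{satisfies}\qquad |F|\le s:=4\eta^{1/2}.
\]
Use the coordinates in which $g=G\cos2\pi x$ with $G=4\pi aby$, and fix $y\neq0$. The factor $\tilde g$ shares either the momentum or the angle with $g$, so it is a multiple of
\[
y\cos2\pi\bigl(x\pm a(1-y^2)\bigr)\qquad\text{or}\qquad(y\pm b\sin2\pi x)\cos2\pi x .
\]
Hence $\Pi(\zeta)=\zeta^3F$ is a polynomial of degree at most $6$ in $\zeta=e^{2\pi ix}$.

For each $x$ with $|g|\le4$, there is a complex $\zeta_0$ with $g(\zeta_0)=-1$, $|\zeta_0|\ge1$ and $|\zeta-\zeta_0|\lesssim1/|G|$. For $|G|\ge8$, take the nearest solution on the unit circle. For $|G|<8$, take the larger root of $\zeta_0+1/\zeta_0=-2/G$. At such a point $F=-1$, so $|\Pi(\zeta)/\Pi(\zeta_0)|\le s$. We now argue as in Cartan's lemma. Factoring $\Pi$ shows that one of its roots $\zeta_*$ satisfies $|\zeta-\zeta_*|\le s^{1/6}|\zeta_0-\zeta_*|$, and therefore
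\[
|\zeta-\zeta_*|\le2s^{1/6}|\zeta-\zeta_0|\lesssim\eta^{1/12}/|G| .
\]
The exceptional $x$ thus have measure $\lesssim\min(1,\eta^{1/12}/|G|)$. Integration in $y$ gives an area $\lesssim\eta^{1/12}b^{-1}\ln k$, which is summable. This proves (a).

For (b), list $w_k,\dots,w_{k+3}$ as $(x,y,x',y')$, in reverse order if $k$ is odd. Then $x'=x\pm a(1-y^2)$ and $y'=y\mp b\sin2\pi x'$. If $k$ and $k+2$ are singular, then
\[
|y\cos2\pi x|\le\varepsilon,\qquad|y'\cos2\pi x'|\le\varepsilon,\qquad\varepsilon=CA/b .
\]
Put $\tau=b^{-1/3}$ and consider three cases.

If $|\cos2\pi x'|\le\tau$ and $|y|\le1$, then $|y'|\ge b/2$, so $|\cos2\pi x'|\le2\varepsilon/b$. In the coordinates $(x',y)$ the area is $\lesssim\varepsilon/b$.

If $|\cos2\pi x'|\le\tau$ and $Y\le|y|\le2Y$ with $Y\ge1$, then $x$ lies in a set of measure $\lesssim\varepsilon/Y$. For fixed $x$, the condition on $x'$ confines $y$ to $O(Y^2)$ intervals of length $O(\tau/Y)$. Summing over dyadic $Y\le R$ gives an area $\lesssim\varepsilon\tau\ln k$.

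If $|\cos2\pi x'|>\tau$, then $|y'|\le\varepsilon/\tau$. Fix $y'$ and vary $x'$. The values of $x'$ with $|y|\le1$ have measure $\lesssim1/(b\tau)$. For the others we need $|\cos2\pi x|\le\varepsilon$, and $dx/dx'=1\pm4\pi aby\cos2\pi x'$ has modulus at least $1$. This derivative is a trigonometric polynomial of degree $2$. So the set $\{|y|>1,\ |\cos2\pi x'|>\tau\}$ splits into boundedly many intervals on which $|dx'/dx|$ is monotone and at most $1$. The integral of a monotone function $f\ge0$ over the periodic set $\{|\cos2\pi x|\le\varepsilon\}$ is $\lesssim\varepsilon(\sup f+\int f)$, so each interval contributes $O(\varepsilon)$. The area is therefore $\lesssim(\varepsilon/\tau)\bigl(1/(b\tau)+\varepsilon\bigr)$.

The three cases together have area $\lesssim A^2b^{-4/3}\ln k\lesssim k^{-17/15}\ln k$, which is summable.
\end{proof}

Let $v_n=(u_{2n},u_{2n-1})$ be the tangent vector at time $n$, and let $L_n=\|v_n\|$. We call a nonzero $v_0$ \emph{good} if
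\begin{equation}\label{eq:growth}
L_{n+2}\ge2L_n\qquad\text{for all large }n,
\end{equation}
and if, for all large $j$, property (c) holds and $|\chi_{2^j+2}-1|\le\frac14$.

\begin{lemma}\label{lem:good}
At almost every point, all directions except at most one are good.
\end{lemma}

\begin{proof}
Take an orbit as in Lemma~\ref{lem:area}, a large $N$, and the solution of \eqref{eq:tangent} with $u_{2N-1}=0$ and $u_{2N}=1$. Call $k$ \emph{clean} if $|\chi_k-1|\le4/A_k$. The index $2N$ is clean. By \eqref{eq:chi}, if $k$ is regular and $|\chi_k|\ge\frac12$, then $k+1$ is clean. If $k$ and $k+1$ are regular and only $|\chi_k|\ge c\eta^2$ is known, then $|\chi_{k+1}-1|\lesssim\eta^8$, so $k+2$ is clean.

Now let $k$ be clean and singular, so that $k+2$ is regular. By (a),
\[
\chi_k\chi_{k+1}=(1+1/g_k)+(\chi_k-1)
\]
has modulus between $\eta/2$ and $2/\eta$. If $k+1$ is regular, it follows that $k+3$ is clean. If $k+1$ is singular, then $k+3$ is regular, and
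\[
\chi_k\chi_{k+1}\chi_{k+2}=D_k+(\chi_k-1)(1+1/g_{k+1})
\]
has modulus at least $\eta/2$. Then $|\chi_{k+2}|\ge\eta^2/4$, and $k+4$ is clean.

By induction $|\chi_k|\ge c\eta^2$ for all $k\ge2N$, and every index preceded by two regular ones is clean. This applies to $2^j+2$. Moreover, by (a) and (b),
\[
|u_{k+4}/u_k|=|g_kg_{k+2}\,\chi_k\chi_{k+1}\chi_{k+2}\chi_{k+3}|\ge cA\eta^9=c/\eta\ge3 .
\]
For any other solution $\tilde u$, the Wronskian $u_k\tilde u_{k+1}-u_{k+1}\tilde u_k$ has constant modulus. The increments of $\tilde u_k/u_k$ are thus $O(1/|u_ku_{k+1}|)$, and this ratio converges. The limit is a nonzero linear functional of $\tilde u$, and $\tilde u$ is good whenever it does not vanish.
\end{proof}

We will use two consequences of \eqref{eq:growth}. In the oriented orthonormal frames whose first vector is $v_j/L_j$, area preservation gives
\begin{equation}\label{eq:frame}
DT_j=\begin{pmatrix}L_{j+1}/L_j&d_j\\0&L_j/L_{j+1}\end{pmatrix},
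\end{equation}
where $d_j$ grows at most polynomially. The off-diagonal entry of $M_{j,m}$ is then $L_jL_m\sum_{i=j}^{m-1}d_i/(L_iL_{i+1})$. Under \eqref{eq:growth}, we obtain for large $n$ and all $0\le j\le m\le n$
\begin{equation}\label{eq:nodip}
L_j\le n^CL_m,\qquad\|M_{j,m}\|\le n^CL_m/L_j .
\end{equation}
Since $\sum_i|d_i|/(L_iL_{i+1})$ converges, we also have
\begin{equation}\label{eq:norm}
\ln\|M_{0,n}\|=\ln L_n+O(1).
\end{equation}

\paragraph{Formation of long curves.}
A regular $C^2$ curve at time $0$ is \emph{typical} if its tangent is good at almost every one of its points. A \emph{standard curve} $\Gamma$ at time $m$ is the graph of a $C^1$ function $h$ on $I_*=[-\frac14,\frac34]$ with
\[
|h(0)|\ge\sqrt m,\qquad|h'|\le\frac{2}{|a\,h(0)|}.
\]
It carries the probability measure $\nu_\Gamma$ that is uniform in $x$. The maps are invertible, so we identify each point at time $m$ with its initial condition.

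\begin{lemma}\label{lem:long}
Let $X$ be a subset of positive length of a typical curve $\ell$. There are arcs of $\ell$ whose images, at times $m\to\infty$, are standard curves $\Gamma$ with $\nu_\Gamma(X)\to1$.
\end{lemma}

\begin{proof}
After shrinking $X$, we may assume that the tangent is good on $X$ and that (c) holds on $X$ from a common value of $j$ onward. Parametrize $\ell$ by arclength $t$, with $t=0$ a Lebesgue density point belonging to $X$. Write $z_n(t)$ for the image at time $n$, and $v_n=z_n'(0)$. Take $2n=2^j+2$. Below, $o(1)$ and ``bounded'' refer to $j\to\infty$.

Let $W_0=\{|t|\le n^{-Q}/L_n\}$, where $Q$ is a large fixed number. We claim that on $W_0$
\begin{equation}\label{eq:straight}
\|z_m'(t)-v_m\|\le n^{C-Q}L_m\qquad(0\le m\le n),
\end{equation}
with $C$ independent of $Q$. With the matrices $M$ taken along the orbit $t=0$,
\[
z_m'(t)-v_m=M_{0,m}\bigl(z_0'(t)-v_0\bigr)+\sum_{i<m}M_{i+1,m}\bigl[DT_i(z_i(t))-DT_i(z_i(0))\bigr]z_i'(t).
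\]
Suppose that $\|z_i'\|\le2L_i$ on $W_0$ for all $i<m$. By \eqref{eq:nodip}, the first term is at most $n^CL_m|t|$, and the $i$th summand is at most $n^C(L_m/L_{i+1})|t|L_i^2\le n^{C-Q}L_m$. This gives \eqref{eq:straight} at $m$, and hence $\|z_m'\|\le2L_m$ if $Q>C$. The claim follows by induction.

Put $u_k=dw_k/dt$. Say that a parameter interval $W$ is \emph{$k$-controlled} if
\begin{itemize}
\item $X$ has relative length $1-o(1)$ in $W$;
\item $|u_k|$ varies on $W$ by a bounded factor, and $|e_k|$ by a factor of at most $2$;
\item $\frac12\le\chi_k\le\frac32$ on $W$.
\end{itemize}
At $t=0$ we have $|e_{2n}|\ge n^{-C}$, because $2n$ is regular. We also have $|u_{2n}|\ge n^{-C}L_n$, because $\chi_{2n}=1+u_{2n-1}/(e_{2n}u_{2n})$ is within $\frac14$ of $1$. By \eqref{eq:straight}, for large $Q$ the interval $W_0$ is $2n$-controlled, and $|w_{2n}(W_0)|\ge n^{-Q-C}$.

Let $W$ be $k$-controlled, with $k\in[2^j,2^j+j]$. Then $u_{k+1}=e_k\chi_ku_k$ varies by a bounded factor. The variable $w_{k+1}$, lifted to $\mathbb R$ if it is an angle, maps $W$ monotonically onto an interval $J$ with
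\begin{equation}\label{eq:length}
|J|\ge\tfrac14\max_W|e_k|\;|w_k(W)| .
\end{equation}
We choose $J'\subset J$ on which $|e_{k+1}|$ varies by a factor of at most $2$, as follows.
\begin{itemize}
\item For a momentum, take the quarter of $J$ next to the endpoint of larger modulus. On it $|y|\ge|J|/4$.
\item For an angle with $|J|<2$, cut $J$ at the points of $\frac14\mathbb Z$ and take the half of the longest piece on which $|\cos2\pi x|$ is larger. Concavity gives the factor $2$, and $|J'|\ge c|J|$.
\item For an angle with $|J|\ge2$, which we call a \emph{long step}, the periods $i+I_*$ contained in $J$ cover at least a third of $J$. The image of $X$ thus has relative length $1-o(1)$ in one of them. Take $J'=[i-\frac16,i+\frac16]$ in that period.
\end{itemize}
In each case $X$ has relative length $1-o(1)$ in the preimage $W'$ of $J'$. In particular $W'$ meets $X$, so $|g_k|\ge A/4$ throughout $W'$. By \eqref{eq:chi}, $W'$ is $(k+1)$-controlled. The construction can therefore be repeated any bounded number of times.

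Until the first long step, \eqref{eq:length} shows that two half-steps multiply the angular length by at least $cA\ge cn^{1/10}$, where $c$ is absolute. A long step therefore occurs after a bounded number of half-steps, which lies inside the window (c) for large $j$. The next momentum interval has length at least $cb_n$, and $|y|\ge cb_n$ on its chosen quarter. The following angular interval has length at least $cb_n^2$, so this step is long again. Over the period chosen there, the image curve is a graph $h$ with $|h(0)|\ge cb_n$ and
\[
|h'|=\frac1{|e_k\chi_k|}\le\frac1{|ah|}\le\frac2{|ah(0)|},
\]
where $k$ is the index of the last momentum. This is the required standard curve.
\end{proof}

It follows that limit laws need only be checked on standard curves.

\begin{lemma}\label{lem:transfer}
Let $\Phi_n$ be measurable functions of the initial condition with $|\Phi_n|\le1$. Suppose there are numbers $\varepsilon_m\to0$ such that $\limsup_n|\int\Phi_n\,d\nu_\Gamma|\le\varepsilon_m$ for every standard curve $\Gamma$ at time $m$. Then $\int\Phi_n\,d\mu\to0$ for every probability measure $\mu$ that has a density with respect to area, or with respect to arclength on a typical curve.
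\end{lemma}

\begin{proof}
On a typical curve $\ell$, let $\Phi$ be a weak-$*$ limit in $L^\infty(\ell)$ of a subsequence of $\Phi_n$. Suppose that $\Phi\ge c>0$ on a set $X$ of positive length. The measures $\nu_\Gamma$ of Lemma~\ref{lem:long} have densities on $\ell$, so $|\int\Phi\,d\nu_\Gamma|\le\varepsilon_m\to0$. But $\nu_\Gamma(X)\to1$ gives $\int\Phi\,d\nu_\Gamma\ge c-o(1)$, a contradiction. The same argument applies to $-\Phi$. By weak-$*$ sequential compactness, $\Phi_n\to0$ weak-$*$, which is the claim for curves.

By Lemma~\ref{lem:good} and Fubini's theorem, there is a slope such that almost every straight line of that slope is typical. Integrating over these lines, with dominated convergence, gives the claim for area.
\end{proof}

\paragraph{Coupling to random phases.}
Fix a standard curve $\Gamma$ at a large time $m$. Let $\theta_m,\theta_{m+1},\dots$ be independent and uniform on $I_*$, and define
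\begin{gather}
S_m=h(0),\qquad S_{n+1}=S_n-b_n\sin2\pi\theta_n,\qquad K_n=4\pi ab_nS_{n+1}\cos2\pi\theta_n,\\
\Delta_n=\Bigl(\frac1{|S_n|}+\frac1{|S_{n+1}|}\Bigr)\Bigl(1+\frac1{b_n\cos^22\pi\theta_n}\Bigr).
\end{gather}
The quantity $\Delta_n$ will bound the error of the random phase approximation at step $n$. We first show that these errors are summable.

The characteristic function of $\sin2\pi\theta$ is the Bessel function $J_0$. It satisfies $|J_0(t)|\le(1+ct^2)^{-1/4}$, since $J_0(t)=1-t^2/4+O(t^4)$, $|J_0(t)|<1$ for $t\ne0$, and $J_0(t)=O(|t|^{-1/2})$. At least half of the indices $k\in[m,n)$ have $b_k\ge cn^\gamma$. By Fourier inversion, for $n\ge m+6$ the density of $S_n$ is at most $C/s_n$, where $s_n=n^\gamma\sqrt{n-m}$. Hence, for fixed $0<\alpha<1$,
\begin{equation}\label{eq:neg}
\sup_{y\in\mathbb R}\E|S_n-y|^{-\alpha}\lesssim s_n^{-\alpha}.
\end{equation}
As $S_n$ is independent of $\theta_n$, the same bound holds for both $S_n$ and $S_{n+1}$ conditionally on $\theta_n$. Taking $\alpha=\frac34$ gives
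\[
\E\min(1,\Delta_n)\lesssim s_n^{-3/4}+\int_{I_*}\min\bigl(1,(b_ns_n\cos^22\pi\theta)^{-3/4}\bigr)d\theta\lesssim s_n^{-3/4}+(b_ns_n)^{-1/2}.
\]
The sum over $n\ge m+6$ is $O(m^{-1/8})$. The first six terms also tend to zero, because $|S_m|\ge\sqrt m$ and $\Prob(|S_n|\le r)\lesssim(r/b_m)^{1/2}$ for $n>m$. Therefore
\begin{equation}\label{eq:sum}
\sum_{n\ge m}\E\min(1,\Delta_n)\to0\quad\text{as }m\to\infty,\text{ uniformly in }\Gamma .
\end{equation}

\begin{lemma}\label{lem:couple}
There are numbers $\varepsilon_m\to0$, independent of $\Gamma$, an event $\Omega$ with $\Prob(\Omega)\ge1-\varepsilon_m$, and a random point $Z\in\Gamma$ defined on $\Omega$, such that $\Prob(\Omega\cap\{Z\in\cdot\,\})\le\nu_\Gamma$. On $\Omega$ we have $\sum\Delta_n\le1$, and for $n\ge m$ the orbit of $Z$ satisfies
\begin{equation}\label{eq:shadow}
|y_n-S_n|\le1,\qquad|x_n-\theta_n|\lesssim\Delta_n,\qquad\ln\|M_{0,n}\|=\sum_{k=m}^{n-1}\ln|K_k|+O(1).
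\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\kappa\in(0,1)$ depending only on $a$. Starting from $h_m=h$, we construct random graphs $h_n$ over $I_*$, determined by $\theta_m,\dots,\theta_{n-1}$, with
\begin{equation}\label{eq:induct}
|h_n-S_n|\le\frac12+\frac2{|a|}\sum_{k=m}^{n-1}\Delta_k,\qquad|h_n'|\le\frac2{|aS_n|},\qquad\sum_{k=m}^{n-1}\Delta_k\le\kappa .
\end{equation}
The image of the point $(x,h_n(x))$ is $(\phi(x),Y(x))$, where
\[
Y(x)=h_n(x)-b_n\sin2\pi x,\qquad\phi(x)=x+a\bigl(1-Y(x)^2\bigr).
\]
A \emph{branch} is an interval $I\subset I_*$ that $\phi$ maps diffeomorphically onto an integer translate of $I_*$. Distinct branches have disjoint interiors. The \emph{core} of $I$ is its left subinterval of length $1/\max_I|\phi'|$, a length which is at most $|I|$. If $\sum_{k=m}^n\Delta_k\le\kappa$ and $\theta_n$ lies in the interior of the core of a branch $I_n$, let $h_{n+1}$ be the image graph of that branch, reduced modulo $1$. Otherwise the construction stops. Let $\Omega$ be the event that it never stops.

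Suppose $\Delta_n\le\kappa$, and let $U=\{|x-\theta_n|\le2/|K_n|\}$. On $U$,
\[
\Bigl|\frac{\cos2\pi x}{\cos2\pi\theta_n}-1\Bigr|\le\frac{4\pi}{|K_n\cos2\pi\theta_n|}\le\frac{\Delta_n}{|a|}.
\]
In particular $U\subset I_*$, since the cosine vanishes at the endpoints of $I_*$. The mean value theorem gives
\[
|Y-S_{n+1}|\le|h_n-S_n|+\frac2{|aS_{n+1}|}\le1\qquad\text{on }U .
\]
Each of $1/|S_{n+1}|$, $|h_n'|/(b_n|\cos2\pi\theta_n|)$ and $1/|K_n|$ is $O(\Delta_n)$. Therefore, on $U$,
\begin{equation}\label{eq:phi}
Y'=-2\pi b_n\cos(2\pi\theta_n)\,(1+O(\Delta_n)),\qquad\phi'=1-2aYY'=K_n(1+O(\Delta_n)).
\end{equation}
For small $\kappa$, the interval $\phi(U)$ extends more than one unit on each side of $\phi(\theta_n)$. So $\theta_n$ belongs to a branch, and every branch containing it lies in $U$. The image graph has slope $Y'/\phi'=-(1+O(\Delta_n))/(2aS_{n+1})$. This verifies \eqref{eq:induct} at time $n+1$ whenever the construction continues.

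We next bound the probability of stopping. Given the past, $\Delta_n$ is a function of $\theta_n$. Let $I$ be a branch that contains a point with $\Delta_n\le\kappa$. By \eqref{eq:phi}, the part of $I$ outside its core has length
\[
\lesssim|I|\inf_I\Delta_n\le\int_I\min(1,\Delta_n)\,d\theta_n .
\]
Sum over branches and over $n$, and apply Markov's inequality to the event $\sum\min(1,\Delta_n)>\kappa$. This gives $\Prob(\Omega^c)\lesssim\sum_n\E\min(1,\Delta_n)$, which tends to zero by \eqref{eq:sum}.

The points of $\Gamma$ that follow the branches $I_m,\dots,I_n$ form an arc, which is mapped onto a full period. Its $\nu_\Gamma$-measure is therefore at least the product of the lengths of the cores. The probability that the construction selects these branches is at most that same product. Thus, if on $\Omega$ we draw a point $Z_n$ uniformly from the selected arc, its law is bounded above by $\nu_\Gamma$. The arcs are nested, and they shrink to a point $Z$ because $|K_n|\ge c/\kappa$. The bound by $\nu_\Gamma$ passes to the limit $Z_n\to Z$.

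The orbit of $Z$ has $x_n\in I_n$ and $y_n=h_n(x_n)$, which gives the first two estimates in \eqref{eq:shadow}. The tangent to $\Gamma$ keeps a bounded slope, and its $x$ component is multiplied by $K_n(1+O(\Delta_n))$ at each step. It satisfies \eqref{eq:growth}, and \eqref{eq:norm} gives the last estimate.
\end{proof}

\paragraph{Limit laws.}
It remains to compute with the random walk.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\Gamma$ and $m$, and put $S_k=S_m$ for $k<m$. The walk has independent centered increments, bounded up to time $n$ by $O(\sigma_n/\sqrt n)$, and $\operatorname{Var}S_n\sim\sigma_n^2$. The invariance principle under Lindeberg's condition \cite{billingsley} and Kolmogorov's law of the iterated logarithm \cite{petrov} therefore give
\begin{equation}\label{eq:walk}
S_{nt}/\sigma_n\Rightarrow B(t^{2\gamma+1}),\qquad\limsup_{n\to\infty}\frac{\pm S_n}{\sigma_n\sqrt{2\ln\ln n}}=1\quad\text{almost surely}.
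\end{equation}
We have $\E\ln|\cos2\pi\theta|=-\ln2$ and $n^{-1}\sum_{k=m}^{n-1}\ln b_k=\ln(\beta n^\gamma)-\gamma+o(1)$. By \eqref{eq:shadow} and the strong law of large numbers, almost surely on $\Omega$,
\begin{equation}\label{eq:reduce}
\lambda_n(Z)-\bar\lambda_n=\Lambda_n+o(1),\qquad\Lambda_n=\frac1n\sum_{k=m+1}^{n}\ln\frac{|S_k|}{\sigma_n}.
\end{equation}

(i) Fix $\delta>0$. By \eqref{eq:walk}, $|S_k|\le k^\delta\sigma_k$ for all large $k$. The density bound gives $\Prob(|S_k|\le k^{-\delta}\sigma_k)\lesssim k^{-\delta}$ for $k\ge2m$. The sum of $1/k$ over the indices with $|S_k|\le k^{-\delta}\sigma_k$ is thus almost surely finite, and by Kronecker's lemma these indices have density zero. On $\Omega$ we have $\sum1/|S_k|\le1$, so $|S_k|\ge1$ for all $k$ and $|S_k|\to\infty$. As $\delta$ is arbitrary, $\Lambda_n=o(\ln n)$. With \eqref{eq:shadow}, \eqref{eq:walk} and \eqref{eq:reduce}, this shows that $Z$ satisfies (i) almost surely on $\Omega$. The set where (i) fails thus has $\nu_\Gamma$-measure at most $\varepsilon_m$. Apply Lemma~\ref{lem:transfer} with every $\Phi_n$ equal to its indicator.

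(ii) Let $\Lambda_n^\delta$ and $\Lambda^\delta$ be obtained by replacing $\ln|\cdot|$ with $\ln\max(|\cdot|,\delta)$. This function is Lipschitz, so $\Lambda_n^\delta\Rightarrow\Lambda^\delta$ jointly with the path in \eqref{eq:walk}. The terms with $k<2m$ contribute $o(1)$ to $\Lambda_n^\delta-\Lambda_n$ almost surely. For the others, use $\ln^+r\le r^\alpha/\alpha$ and \eqref{eq:neg} with $\alpha=1/(2\gamma+1)$:
\[
\frac1n\sum_{k=2m}^n\E\ln^+\frac{\delta\sigma_n}{|S_k|}\lesssim\frac{\delta^\alpha}n\sum_{k=1}^n\Bigl(\frac nk\Bigr)^{1/2}\lesssim\delta^\alpha .
\]
Also $\Lambda^\delta\to\Lambda$ as $\delta\to0$, since $\E\int_0^1\bigl|\ln|B(t^{2\gamma+1})|\bigr|dt<\infty$. Hence $\Lambda_n\Rightarrow\Lambda$ jointly with the path.

Let $f$ be a Lipschitz function on $C[0,1]\times\mathbb R$ with $|f|\le\frac12$. Let $\Phi_n$ be its value on the left side of (ii) minus its expectation on the right side. Lemma~\ref{lem:couple} and \eqref{eq:reduce} give $\limsup_n|\int\Phi_n\,d\nu_\Gamma|\le2\varepsilon_m$, and Lemma~\ref{lem:transfer} proves (ii).

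(iii) Brownian motion stays in $[-\delta,\delta]$ up to time $1$ with positive probability, and then $\Lambda\le\ln\delta$. For the other direction, condition on the path $t\mapsto B(t^{2\gamma+1})$ up to $t=\frac12$. With positive probability it keeps at least half of its modulus on $[\frac12,\frac34]$ and exceeds any prescribed modulus on $[\frac34,1]$. So $\Lambda$ is unbounded in both directions.

Suppose that $\limsup(\lambda_n-\bar\lambda_n)<C$ on a set of positive measure. For an ensemble carried by that set, the probability of $\lambda_n-\bar\lambda_n>C$ tends to zero. This contradicts (ii), since $\Prob(\Lambda>C)>0$. The lower limit is treated in the same way.

(iv) The arguments above apply on any typical curve, so it suffices to show that almost every translate of the given curve $\ell$ is typical. Consider the pairs $(t,s)$ for which $\ell'(t)$ is not good at the point $z=\ell(t)+s$, and change variables to $(t,z)$. For almost every $z$, Lemma~\ref{lem:good} excludes at most one direction. By the curvature assumption, $\ell'(t)$ has that direction only for a null set of $t$. Fubini's theorem completes the proof.
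\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
(i) Choose a good vector and the frames of \eqref{eq:frame}. For a unit initial tangent vector of the extended map, let $(\alpha_j,\alpha_j^\perp)$ be the components of $(\delta x_j,\delta y_j)$. The component $\delta q$ is constant, and it contributes a polynomially bounded forcing. Thus, for $j<n$,
\[
L_{j+1}\alpha_{j+1}^\perp=L_j\alpha_j^\perp+O(n^C)L_{j+1},\qquad
\frac{\alpha_{j+1}}{L_{j+1}}=\frac{\alpha_j}{L_j}+\frac{d_j\alpha_j^\perp+O(n^C)}{L_{j+1}},
\]
and $|\delta p_{j+1}-\delta p_j|\le|\beta\,\delta x_j|$. By \eqref{eq:nodip}, $|\alpha_j^\perp|\le n^C$ and $|\alpha_j|\le n^CL_n$. With \eqref{eq:norm}, the largest singular value lies between $\|M_{0,n}\|$ and $n^C\|M_{0,n}\|$.

The condition $\alpha_n=0$ defines a three-dimensional space of initial vectors. On it, summing the second recursion backward from $n$ gives $|\alpha_j|\le n^C$ for all $j\le n$, so the image vector has norm at most $n^C$. By the min--max principle, the second singular value is at most $n^C$. The extended map is symplectic \cite{grime2025}, so its singular values come in reciprocal pairs. This proves (i).

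(ii) By \eqref{eq:ext} and \eqref{eq:shadow}, $p_n=\frac\beta{2\pi}\sum_{k=m}^{n-1}\cos2\pi\theta_k+O(1)$ on $\Omega$. The variables $\sin2\pi\theta_k$ and $\cos2\pi\theta_k$ are uncorrelated and have variance $\frac12$. The two-dimensional invariance principle therefore gives independent Brownian limits, and Lemma~\ref{lem:transfer} applies as before.

(iii) On a compact set $0\le\lambda_n\le C\ln n$ for $n\ge2$, so the statement on $\langle\lambda_n\rangle$ follows by bounded convergence. Let $y_n$ and $\tilde y_n$ be the momenta of a pair. For a product density, Theorem~\ref{thm:main}(ii) shows that $(y_n-\tilde y_n)/\sigma_n$ converges to a centered Gaussian of variance $2$. Linear combinations of product densities are dense in $L^1$, so this holds for every joint density. Hence $\ln r_n/\ln n\to\frac32$ in probability. Finally, $r_n\le n^C$, while area preservation and the assumptions on the density show that $r_n<r$ has probability $\lesssim r^2$, uniformly in $n$. The variables $\ln r_n/\ln n$ are therefore uniformly integrable, and their means converge.
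\end{proof}

\section{Conclusions}

Under any nonzero linear drift, however slow, no regular population of positive area survives in the standard nontwist map. Almost every orbit eventually leaves every bounded annulus, jumps across the shearless line infinitely often, and stretches tangent vectors by a factor $n^{(5/2+o(1))n}$. The extended phase space adds two vanishing exponents and a momentum that diffuses independently of the original one.

The spread between orbits observed in \cite{grime2025} has a permanent counterpart. An ensemble average captures the leading term $\frac52\ln n$, but by \eqref{eq:linear} the next term remains random, and its centered distribution does not depend on $a$, $b_0$, $\beta$ or the initial density. Consequently no deterministic sequence, whether derived from the EAPD or otherwise, approximates the individual exponents with an error tending to zero in probability. The reason is that the shear $-2ay$ depends on the momentum, so each exponent retains the whole history of that orbit's diffusion.

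These results are asymptotic and assume that the drift continues. They give no rate of convergence and do not locate the time at which a snapshot torus breaks. They cover almost every translate of a given torus, including arbitrarily small translates, but we have not proved them for one prescribed curve such as the exact shearless torus. Exceptional orbits do exist, since $(x,y)=(0,1)$ is fixed by every $T_n$. Drift slower than linear is not treated here.

\end{document}
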